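\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}

\title{Counter-examples to the non-noetherian Weibel conjecture via Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Kelly's theorem that for each $d\geq 2$ some ring $R$ with exactly two prime ideals has $K_{-d}(R)\cong\ZZ$. The ring is given by a formula, and all of its negative $K$-groups are found by cutting a sphere with hyperplanes.
\end{abstract}

All rings are commutative. The background to this note is a question of Weibel.

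\begin{ques}[{\cite[Questions 2.9]{Wei80}}]
Does $K_{-n}(R)$ vanish whenever $R$ is noetherian and $n$ exceeds its Krull dimension?
\end{ques}

Kerz, Strunk and Tamme proved that it does, \cite[Thm.B]{KST18}. The noetherian hypothesis can be dropped at the price of using valuative dimension, see \cite{KST25}. Kelly recently showed that with Krull dimension it cannot be dropped.

\begin{theo}[{\cite[Thm.2]{Kel26}}]\label{theo:main}
Let $d\geq 2$. There is a ring $R$ which has exactly two prime ideals and satisfies $K_{-d}(R)\cong\ZZ$.
\end{theo}

Kelly builds $R$ from a limit of semilocalisations of smooth projective toric varieties, which requires toric resolution of singularities. He finds its primes using the structure theory of tropical varieties. He finds $K_{-d}(R)$ using the comparison between the bottom $K$-group of a noetherian scheme and cdh cohomology, \cite[Cor.D]{KST18}.

Here we give a proof with no toric varieties, tropical varieties or cdh topology. Let $k$ be an infinite field, and write $N(p)\subseteq\RR^d$ for the Newton polytope of a Laurent polynomial $p\in k[x_1^{\pm1},\dots,x_d^{\pm1}]$. We show that
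\begin{equation}\label{equa:R}
R=k+\{\,p/q \mid q\neq0,\ N(p)\subseteq \operatorname{interior}N(q)\,\}\ \subseteq\ k(x_1,\dots,x_d)
\end{equation}
has the two required properties (Propositions~\ref{prop:spec} and~\ref{prop:K}). The argument also shows that its other negative $K$-groups vanish.

\begin{rema}
We use the following three facts about $K$-theory.
\begin{enumerate}
\item[(K1)] If $A=A'\times_{A_0}A''$ and $A'\to A_0$ is surjective, there is an exact Mayer--Vietoris sequence
\begin{multline*}
K_1(A')\oplus K_1(A'')\to K_1(A_0)\to K_0(A)\to K_0(A')\oplus K_0(A'')\\
\to K_0(A_0)\to K_{-1}(A)\to\cdots
\end{multline*}
continuing through all negative degrees, \cite[Thm.III.4.3]{Wei13}.
\item[(K2)] Each $K_n$ commutes with filtered colimits and finite products of rings.
\item[(K3)] Let $D$ be a B\'ezout domain, that is, a domain whose finitely generated ideals are principal. Then $K_0(D)=\ZZ$, and $K_{-n}(D)=0$ for $n\geq1$, \cite[Thm.1.1]{BS22}.%
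\footnote{The proof is the usual one for regular rings, cf.\ \cite[Thm.3.3]{KM21}. Finitely generated projective $D$-modules are free. The ring $P=D[t_1,\dots,t_n]$ is coherent, \cite[\S7.3]{Gla89}, of weak dimension at most $n+1$. So finitely presented $P$-modules have finite resolutions by finitely generated projectives. Every finitely generated projective module over $L=P[(t_1\cdots t_n)^{-1}]$ is the localisation of a finitely presented $P$-module. Hence $K_0(P)\to K_0(L)$ is onto, and by Bass's definition $K_{-n}(D)$ is a quotient of its cokernel.}
\end{enumerate}
\end{rema}

\emph{Sketch of the proof.} The points of the unit sphere $S\subseteq\RR^d$ give monomial valuations of $k(x_1,\dots,x_d)$, and the intersection $B$ of their valuation rings is a B\'ezout domain. For a closed set $Y\subseteq S$, the elements with positive valuation throughout $Y$ form an ideal $J_Y$ of $B$, and $R=k+J_S$. Compactness of $S$ leaves $R$ with only two primes. As functors of $Y$, the groups $K_{-n}(B/J_Y)$, $n\geq0$, behave like $H^n(Y,\ZZ)$: they satisfy Mayer--Vietoris by (K1), are continuous by (K2), and have the right value on a point by (K3). Repeated bisection then shows that hemispheres are acyclic, and the textbook calculation of the cohomology of a sphere applies.

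\emph{Sources of the ideas.} The ring \eqref{equa:R} turns out to be Kelly's ring (Remark~\ref{rema:same}), and the plan of collapsing an algebraic $(d{-}1)$-sphere with a Milnor square is taken from \cite{Kel26}. What is new is the description of the ring and the proofs of its two properties. An earlier algebraic circle with $K_{-1}\neq0$ is Aoki's, \cite[Ex.5.20]{Aok24}, based on an example of Lazard. Comparing negative $K$-theory with the cohomology of compact spaces is familiar for rings of continuous functions, \cite{CT12}, \cite{Aok24}. The B\'ezout property of $B$ is a variant of the classical Jaffard--Kaplansky--Ohm construction, see \cite{RY08}; for rings defined by Newton polyhedra see \cite[\S2]{BFGN23} and \cite[Lem.2.9]{Trop26}. The bisection in Lemma~\ref{lemm:cap} is borrowed from the standard proof of the Jordan--Brouwer theorem, \cite[Prop.2B.1]{Hat02}.

\section{A construction with two primes}

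Fix $d\geq2$ and an infinite field $k$. Put $F=k(x_1,\dots,x_d)$ and let $S\subseteq\RR^d$ be the unit sphere. For $w\in S$, let $v_w\colon F\to\RR\cup\{\infty\}$ be the monomial valuation, given on Laurent polynomials by
\[ v_w\Bigl(\sum_{m\in\ZZ^d} c_mx^m\Bigr)=\min\{\ip mw\mid c_m\neq0\}. \]
For $f\in F^\times$ the function $w\mapsto v_w(f)$ is real valued and continuous. For closed $Y\subseteq S$ define
\begin{align*}
B&=\{f\in F\mid v_w(f)\geq0\text{ for all }w\in S\},\\
J_Y&=\{f\in B\mid v_w(f)>0\text{ for all }w\in Y\}.
\end{align*}
Then $B$ is a $k$-algebra and $J_Y$ is an ideal of $B$, proper if $Y\neq\varnothing$. Set
\[ R=k+J_S=B\times_{B/J_S}k. \]
This agrees with \eqref{equa:R}, since a point $a$ is interior to $N(q)$ exactly when $\ip aw>v_w(q)$ for all $w\in S$.

\begin{prop}\label{prop:spec}
The ring $R$ has exactly two prime ideals, namely $0$ and $J_S$.
\end{prop}

\begin{proof}
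The ring $R$ is a domain and $R/J_S=k$. The ideal $J_S$ is nonzero, since the inverse of $\sum_i(x_i+x_i^{-1})$ has valuation $\max_i|w_i|>0$ at every $w$. If $c\in k^\times$ and $f\in J_S$, then $v_w(c+f)=0$ for all $w$, so
\[ \frac1{c+f}=\frac1c-\frac{f}{c(c+f)}\in R. \]
Thus $R$ is local with maximal ideal $J_S$.

Now let $\mathfrak p$ be a prime containing some $g\neq0$, and let $0\neq f\in J_S$. Since $S$ is compact, $v_w(f)$ is bounded below by a positive number and $v_w(g)$ is bounded above. Hence $f^r/g\in J_S$ for large $r$. So $f^r\in gR\subseteq\mathfrak p$, and therefore $\mathfrak p=J_S$.
\end{proof}

The next section needs two properties of $B$.

\begin{lemm}\label{lemm:bezout}
Let $I$ be an ideal of $B$.
\begin{enumerate}
\item Every finitely generated ideal of $B/I$ is principal.
\item The map $K_1(B)\to K_1(B/I)$ is surjective.
\end{enumerate}
\end{lemm}

\begin{proof}
Given $f,g\in B$, write $f=p/r$ and $g=q/r$ with Laurent polynomials $p,q,r$. As $k$ is infinite, there is $c\in k$ such that every monomial occurring in $p$ or $q$ occurs in $p+cq$. Then $v_w(f+cg)=\min(v_w(f),v_w(g))$ for all $w$, so $f+cg$ divides $f$ and $g$ in $B$. That is,
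\begin{equation}\label{equa:gcd}
(f,g)=(f+cg)\qquad\text{for some }c\in k.
\end{equation}
This property passes to $B/I$, which proves the first claim.

The first column of an invertible matrix over $B/I$ generates the unit ideal. By \eqref{equa:gcd}, we can make the top left entry a unit by adding multiples of the other rows to the first row. Clearing the first row and column and repeating, we reach a diagonal matrix by elementary operations. So $K_1(B/I)$ is generated by units, and it is enough to lift these. If $f\in B$ is a unit modulo $I$, then $(f,g)=B$ for some $g\in I$, and \eqref{equa:gcd} provides a unit $f+cg$ of $B$ congruent to $f$.
\end{proof}

\section{A calculation on the sphere}

\begin{prop}\label{prop:K}
We have $K_{-d}(R)\cong\ZZ$, and $K_{-n}(R)=0$ for all other $n\geq1$.
\end{prop}

\begin{proof}
For nonempty closed $Y\subseteq S$ put
\[ h^0(Y)=K_0(B/J_Y)/\ZZ,\qquad h^n(Y)=K_{-n}(B/J_Y)\quad(n\geq1), \]
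where $\ZZ$ is the subgroup generated by the free modules. An inclusion $Z\subseteq Y$ gives $J_Y\subseteq J_Z$, and hence a restriction map $h^n(Y)\to h^n(Z)$.

By Lemma~\ref{lemm:bezout}, $B$ is a B\'ezout domain. So (K3), together with (K1) for $R=B\times_{B/J_S}k$, gives
\begin{equation}\label{equa:shift}
K_{-n}(R)\cong h^{n-1}(S)\qquad(n\geq1).
\end{equation}
We calculate $h^*$ for points, then for hemispheres, and then for spheres.

\medskip
\emph{Points are acyclic.} For $w\in S$ the ideal $J_{\{w\}}$ is prime, because $v_w$ is a valuation. So $B/J_{\{w\}}$ is a B\'ezout domain by Lemma~\ref{lemm:bezout}, and $h^*(\{w\})=0$ by (K3).

\medskip
\emph{Cutting gives an exact sequence.} A nonzero $m\in\ZZ^d$ cuts a closed set $Y\subseteq S$ into closed sets $Y_+$, $Y_-$, $Y_0$, consisting of those $w\in Y$ for which $\ip mw$ is $\geq0$, $\leq0$, $=0$ respectively.

\begin{lemm}\label{lemm:cut}
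We have $B/J_Y=B/J_{Y_+}\times_{B/J_{Y_0}}B/J_{Y_-}$. If $Y_0\neq\varnothing$, there is a long exact sequence
\[ 0\to h^0(Y)\to h^0(Y_+)\oplus h^0(Y_-)\to h^0(Y_0)\to h^1(Y)\to\cdots. \]
\end{lemm}

\begin{proof}
Clearly $J_{Y_+}\cap J_{Y_-}=J_Y$ and $J_{Y_+}+J_{Y_-}\subseteq J_{Y_0}$. The element $u=x^m/(1+x^m)$ satisfies
\[ v_w(u)=\max(\ip mw,0),\qquad v_w(1-u)=\max(-\ip mw,0). \]
So any $f\in J_{Y_0}$ is the sum of $uf\in J_{Y_+}$ and $(1-u)f\in J_{Y_-}$. Hence $J_{Y_+}+J_{Y_-}=J_{Y_0}$, and the first claim follows.

Apply (K1) to this fibre product. The map $K_1(B/J_{Y_+})\to K_1(B/J_{Y_0})$ is onto by Lemma~\ref{lemm:bezout}, so we obtain an exact sequence beginning with $0\to K_0(B/J_Y)$. If $Y_0\neq\varnothing$ then all four rings are nonzero, and the free modules generate an exact subcomplex $0\to\ZZ\to\ZZ^2\to\ZZ\to0$. The quotient by this subcomplex is the required sequence.
\end{proof}

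\emph{Hemispheres are acyclic.} Call $Y\subseteq S$ a \emph{cap} if $Y=C\cap S$ for a closed convex cone $C\subseteq\RR^d$ which is not a linear subspace. Caps are nonempty, and closed hemispheres of all dimensions are caps.

\begin{lemm}\label{lemm:cap}
If $Y=C\cap S$ is a cap, then $h^*(Y)=0$.
\end{lemm}

\begin{proof}
Say that $m\in\ZZ^d$ \emph{crosses} $Y$ if $\ip m-$ takes both a positive and a negative value on $Y$. In that case $Y_+$, $Y_-$ and $Y_0$ are caps. Indeed, take $a\in C$ with $-a\notin C$. As $m$ crosses $Y$, there is $b\in C$ with $\ip m{a+b}=0$. Then $a+b$ lies in the cones of all three pieces, whereas $-(a+b)\notin C$, since adding $b$ would give $-a\in C$. Moreover, the cone of $Y_0$ has smaller dimension than $C$.

We argue by induction on $\dim C$. Suppose $0\neq\alpha\in h^n(Y)$, and enumerate the nonzero elements of $\ZZ^d$ as $m_1,m_2,\dots$. We construct caps
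\[ Y=Y^{(0)}\supseteq Y^{(1)}\supseteq Y^{(2)}\supseteq\cdots \]
such that $m_i$ does not cross $Y^{(i)}$ and $\alpha$ has nonzero restriction to $Y^{(i)}$. If $m_i$ does not cross $Z=Y^{(i-1)}$, take $Y^{(i)}=Z$. Otherwise cut $Z$ by $m_i$. The induction hypothesis gives $h^*(Z_0)=0$, so $h^n(Z)\to h^n(Z_+)\oplus h^n(Z_-)$ is injective by Lemma~\ref{lemm:cut}. Take $Y^{(i)}$ to be one of $Z_\pm$ on which $\alpha$ is nonzero.

By compactness $\bigcap_iY^{(i)}$ contains a point $w$. It contains no other point $w'$. For the open cone $\{m\in\RR^d\mid\ip mw>0>\ip m{w'}\}$ contains $w-w'$, hence contains some $m_i$, and this $m_i$ would cross $Y^{(i)}$.

If $f\in J_{\{w\}}$, then $f$ has positive valuation on an open neighbourhood of $w$, and by compactness this neighbourhood contains some $Y^{(i)}$. Thus $J_{\{w\}}=\bigcup_iJ_{Y^{(i)}}$, and (K2) gives
\[ \varinjlim_i h^n(Y^{(i)})=h^n(\{w\})=0. \]
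So $\alpha$ vanishes on some $Y^{(i)}$, a contradiction.
\end{proof}

\emph{The sphere has one class.} For $0\leq j\leq d-1$ let $S^j\subseteq S$ be the unit sphere in the span of the standard basis vectors $e_1,\dots,e_{j+1}$, and cut it by $e_{j+1}$.

For $j=0$ the middle piece is empty, so Lemma~\ref{lemm:cut} says that $B/J_{S^0}$ is the product of the two B\'ezout domains $B/J_{\{e_1\}}$ and $B/J_{\{-e_1\}}$. Hence $h^0(S^0)=\ZZ^2/\ZZ(1,1)\cong\ZZ$, and $h^n(S^0)=0$ for $n\geq1$.

For $j\geq1$ the pieces are two caps meeting in $S^{j-1}$, so Lemmas~\ref{lemm:cut} and~\ref{lemm:cap} give
\[ h^0(S^j)=0,\qquad h^n(S^j)\cong h^{n-1}(S^{j-1})\quad(n\geq1). \]
Therefore $h^n(S^j)$ is $\ZZ$ for $n=j$ and zero otherwise. Since $S=S^{d-1}$, the proposition follows from \eqref{equa:shift}.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\begin{rema}\label{rema:same}
The following comparison was not used above. In \cite[\S2]{Kel26}, $R_\Sigma$ is the semilocal ring of a smooth projective toric variety $X_\Sigma$ at its fixed points, $I_\Sigma$ is the ideal of the boundary, and the example is $k+\bigcup_\Sigma I_\Sigma$. Let $f=p/q\in F^\times$. Once the fan $\Sigma$ is fine enough, $v_w(p)$ and $v_w(q)$ are linear in $w$ on each maximal cone $\sigma$. At the corresponding fixed point, $f$ is then a unit times a monomial $x^a$, where $\ip aw=v_w(f)$ on $\sigma\cap S$. So $f\in R_\Sigma$ if and only if $f\in B$, and $f\in I_\Sigma$ if and only if $f\in J_S$. Hence Kelly's ring over $k$ is \eqref{equa:R}.
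\end{rema}

\begin{thebibliography}{BFGN23}

\bibitem[Aok24]{Aok24} K.~Aoki, \emph{$K$-theory of rings of continuous functions}, arXiv:2402.05257.

\bibitem[BFGN23]{BFGN23} L.~Bossinger, S.~Falkensteiner, C.~Garay-L\'opez and M.~P.~Noordman, \emph{Tropical initial degeneration for systems of algebraic differential equations}, arXiv:2309.10761.

\bibitem[BS22]{BS22} S.~Banerjee and V.~Sadhu, \emph{$K$-theory of Pr\"ufer domains}, Arch. Math. 118 (2022).

\bibitem[CT12]{CT12} G.~Corti\~nas and A.~Thom, \emph{Algebraic geometry of topological spaces I}, Acta Math. 209 (2012).

\bibitem[Gla89]{Gla89} S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem[Hat02]{Hat02} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Kel26]{Kel26} S.~Kelly, \emph{Some explicit counter-examples to Weibel's conjecture}, arXiv:2608.16066.

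\bibitem[KM21]{KM21} S.~Kelly and M.~Morrow, \emph{$K$-theory of valuation rings}, Compos. Math. 157 (2021).

\bibitem[KST18]{KST18} M.~Kerz, F.~Strunk and G.~Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. 211 (2018).

\bibitem[KST25]{KST25} S.~Kelly, S.~Saito and G.~Tamme, \emph{On pro-cdh descent on derived schemes}, arXiv:2407.04378.

\bibitem[RY08]{RY08} W.~Rump and Y.~C.~Yang, \emph{Jaffard--Ohm correspondence and Hochster duality}, Bull. Lond. Math. Soc. 40 (2008).

\bibitem[Trop26]{Trop26} \emph{The geometry of tropical monoid algebras via B\'ezout domains}, arXiv:2612.24879.

\bibitem[Wei80]{Wei80} C.~Weibel, \emph{$K$-theory and analytic isomorphisms}, Invent. Math. 61 (1980), 177--197.

\bibitem[Wei13]{Wei13} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
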